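\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\sg}{\mathbf s}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hk}{Hk}

\begin{document}

\title{Harish-Chandra bimodules for $S_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{De}, P. Deligne attached to every $t\in\C$ a Karoubian tensor category $\Rep(S_t)$, interpolating the representation categories of the symmetric groups. It is semisimple unless $t\in\Z_+=\{0,1,2,\dots\}$, and for $t\in\Z_+$ it has an abelian envelope $\Rep^{ab}(S_t)$ (\cite{De,CO2}). We write $\cC_t$ for $\Rep(S_t)$ in the first case and for $\Rep^{ab}(S_t)$ in the second.

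In \cite{E}, P. Etingof defined the group algebra $A=\C[S_t]$, a Hopf algebra in $\Ind\cC_t$, and proposed to regard $A$-modules in $\Ind\cC_t$ as Harish-Chandra bimodules for $S_t$. Such a module is called {\it finite dimensional} if its underlying object lies in $\cC_t$. Every $X\in\cC_t$ carries a canonical action of $A$. Let $A$ act on $X\otimes Y$ through the first factor, and send the nontrivial character of $\Z/2$ to the sign module $\sg$. This gives an exact symmetric tensor functor to the category of finite dimensional modules,
$$
\Phi:\ \cC_t\boxtimes\cC_t\boxtimes\Rep(\Z/2)\to A\text{-fmod},
$$
where $\boxtimes$ is the Deligne product. Etingof proved that $\Phi$ is an equivalence for transcendental $t$ (\cite{E}, Proposition 2.7). He expected this to hold for all $t\notin\Z_+$ (\cite{E}, Remark 2.9), and suggested studying infinite dimensional modules as well.

The goal of this paper is to settle the finite dimensional case with no restriction on $t$, and to classify all simple modules.

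\begin{theorem}\label{A}
The functor $\Phi$ is an equivalence for every $t\in\C$.
\end{theorem}

Finite dimensionality can be replaced here by a much weaker growth condition. Let $\Delta_j=\Ind_{S_{t-j}}^{S_t}\one$. For an $A$-module $M$ put
$$
M_j=\Hom(\Delta_j,M),\qquad \gamma(M)=\liminf_{j\to\infty}(\dim M_j)^{1/j}.
$$

\begin{theorem}\label{B}
Let $t\in\C$, and let $M\ne0$ be a finitely generated $A$-module. Then the lower limit $\gamma(M)$ is a limit, and
$$
\gamma(M)\in\{1,4,9,16,\dots\}\cup\{\infty\}.
$$
One has $\gamma(M)=1$ if and only if $M$ is finite dimensional. For every $t$, each of the listed values is attained by a simple module.
\end{theorem}

Thus a finitely generated module with $\gamma(M)<4$ is in the image of $\Phi$, and the constant $4$ is optimal.

Let $\cH_k$ be the degenerate affine Hecke algebra of $S_k$. A {\it label} is a quadruple $(k,F,L,L')$, where $k\in\Z_+$, $L$ and $L'$ are isomorphism classes of a simple left and a simple right $\cH_k$-module, and $F$ is any formal series of the form
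$$
F(u)=u-(t-k)u^{-1}-c_1u^{-2}-c_2u^{-3}-\cdots,\qquad c_r\in\C.
$$
A module has {\it finite $K$-type} if every simple object of $\cC_t$ occurs in it with finite multiplicity.

\begin{theorem}\label{C}
(i) For $t\notin\Z_+$, simple $A$-modules are in bijection with labels. For $t\in\Z_+$ the same holds after discarding the finitely many labels that belong to the simple bimodules over the finite group $S_t$.

(ii) A simple module has finite $K$-type if and only if its series $F$ is the expansion of a rational function.
\end{theorem}

For irrational $F$ we describe the simple module explicitly (Proposition \ref{irr}). We also determine which central quotients of $A$ are simple (Corollary \ref{simple}).

Let us comment on earlier work. Several other classification theorems for $\Rep(S_t)$ have been established at algebraic $t$ using ultraproducts in positive characteristic (\cite{H,HK,FHL}). That method may well give another proof of Theorem \ref{A}, but we know of none in the literature. Our proof stays in characteristic zero. For $GL_t$, bimodules of finite $K$-type were constructed in \cite{U}, where their classification is left open.

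Our main tool, the category of free $A$-modules, is a version of Olshanski's category of double cosets \cite{Ol}. It is also a close relative of Khovanov's Heisenberg category \cite{Kh}, which was connected with $\Rep(S_t)$ in \cite{LS}. Lemma \ref{span} and Proposition \ref{cartan} are counterparts of structure theorems in \cite{MO,Kh,BSW1}; we prove them directly in the form we need. The passage from them to simple modules is the usual lowest weight argument (cf. \cite{GRS}). Rationality of central series on locally finite representations of Heisenberg categories appears in \cite{BSW2}. The integrality in Theorem \ref{B} is modeled on that of the PI-exponent \cite{GZ}, and uses ideas of \cite{FL,BR}.

The paper is organized as follows. In Section 2 we translate $A$-modules into linear algebra. In Section 3 we compute the growth of a module. In Section 4 we prove Theorem \ref{A}. In Section 5 we prove Theorem \ref{C} and finish the proof of Theorem \ref{B}. The appendix proves a combinatorial lemma.

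\section{The algebra $\C[S_t]$ and its modules}

\subsection{Interpolation}

Let $S$ be the group of finitary permutations of $\{1,2,\dots\}$, and $s_i=(i,i+1)$. Let $S^{(j)}$ be the pointwise stabilizer of $[j]=\{1,\dots,j\}$, and $I_m$ the $S$-set of injections $[m]\to\{1,2,\dots\}$. We denote by $\pi_\lambda$ the irreducible representation of $S_{|\lambda|}$ attached to a Young diagram $\lambda$.

We recall some standard facts (\cite{De,CO1,HS}). Consider $S$-sets $Y$ whose orbits have the form $I_m/\Gamma$ with $\Gamma\subset S_m$. Each point of $Y$ has a finite support. Let $Y(n)$ be the set of points supported in $[n]$. The permutation representations $\C Y(n)$ are interpolated by an ind-object $\langle Y\rangle$ of $\Rep(S_t)$. One has $\langle I_m\rangle=\Delta_m$, the object $\langle I_m/\Gamma\rangle$ is a summand of $\Delta_m$, and $\langle Y\times Y'\rangle=\langle Y\rangle\otimes\langle Y'\rangle$.

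If $Y$ has finitely many orbits, then $\Hom(\langle Y\rangle,\langle Y'\rangle)$ has a basis labeled by the orbits on $Y\times Y'$. In particular, the $S^{(j)}$-orbits on $Y'$ form a basis of $\Hom(\Delta_j,\langle Y'\rangle)$. The structure constants of composition are polynomials in $t$, and at $t=n$ they describe multiplication of the corresponding matrices on the sets $Y(n)$. So an identity with coefficients polynomial in $t$ holds as soon as it holds for $S_n$ with $n$ large. We then say that it holds {\it by interpolation}.

Equivariant maps of sets induce morphisms. The Hopf algebra $A$ is $\langle S\rangle$, where $S$ acts on itself by conjugation. Its canonical action on $\langle Y\rangle$ is induced by the action map $S\times Y\to Y$, and extends to $\cC_t$ by taking cokernels.

Put $d=t$ if $t\in\Z_+$, and $d=-1$ otherwise. For $t\in\Z_+$, the category $\cC_t$ has enough projectives, and they are the negligible objects of $\Rep(S_t)$ (\cite{CO2}, Section 4). So for any $t$ the objects $\Delta_j$, $j>d$, are projective. They generate $\cC_t$, because $\Delta_i$ is a quotient of $\Delta_i\otimes\Delta_{d+1}$, which is a sum of such objects. In particular, $M$ has finite $K$-type if and only if $\dim M_j<\infty$ for all $j>d$.

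\subsection{Towers}

Consider the free modules $P_k=A\otimes\Delta_k=\langle Y_k\rangle$, where $Y_k=S\times I_k$. Then $M_k=\Hom_A(P_k,M)$. The group $S$ acts on $Y_k$ on both sides by $a(g,f)b=(agb,b^{-1}f)$. We have $Y_k=Sy_kS$, where $y_k=(1,\text{inclusion})$.

Put $\cP(k,j)=\Hom_A(P_j,P_k)$. Its elements act as operators $M_k\to M_j$, and the $S^{(j)}$-orbits on $Y_k$ form a basis. These spaces define a linear category $\cP$ with objects $0,1,2,\dots$. It is the specialization at $T=t$ of a category over $\C[T]$ with the same bases. A {\it tower} is a $\cP$-module, i.e., a sequence of vector spaces $M_j$ with compatible actions of the spaces $\cP(k,j)$.

For example, a bimodule $M$ over $\C[S_n]$ gives a tower with parameter $n$. For $j\le n$, the space $M_j$ consists of the vectors commuting with $S_n\cap S^{(j)}$, and $M_j=0$ for $j>n$. An orbit $O$ acts by $v\mapsto\sum avb$, the sum being over the points $ay_kb$ of $O(n)$. Operator identities valid in these examples hold in every tower, by interpolation.

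The modules $P_j$, $j>d$, are compact projective generators. Hence $A$-modules are the same as modules over the full subcategory of $\cP$ on the objects $j>d$. For $t\notin\Z_+$, they are the same as towers.

The algebra $B_j=\Hom(\Delta_j,A)$ interpolates the centralizer of $S_n\cap S^{(j)}$ in $\C[S_n]$. It acts on $M_j$ on both sides, and $B_j\subset B_{j+1}$. We have $B_j$-bimodule maps
$$
\iota:M_j\to M_{j+1},\qquad \tau:M_{j+1}\to M_j.
$$
They interpolate the inclusion and the partial trace $w\mapsto\sum_{p>j}(j+1,p)\,w\,(j+1,p)$, where $(p,p)=1$. Since $\tau\iota=t-j$, the map $\iota$ is injective for $j>d$. So $M_\infty=\bigcup_{j>d}M_j$ is a bimodule over $\C[S]$, in which $M_j$ commutes with $S^{(j)}$.

Transposition of matrices on the sets $Y_j(n)\times Y_k(n)$ permutes the orbit bases. It therefore defines an anti-automorphism of $\cP$. This anti-automorphism exchanges $\iota$ and $\tau$, and preserves the algebras of left and of right multiplications by $B_j$.

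\subsection{Jucys-Murphy elements and central elements}

For $i\le j$ and $r\ge0$, define elements of $B_j$ by
$$
x_i=\sum_{p>i}(i,p),\qquad c_r^{(j)}=\sum_{q>j}\Bigl(\sum_{p>j,\ p\ne q}(q,p)\Bigr)^r .
$$
The $x_i$ commute, and $x_is_i=s_ix_{i+1}+1$. Together with $S_j$ they define a homomorphism $\cH_j\to B_j$. The elements $c_r^{(j)}$ are central in $B_j$, and $c_0^{(j)}=t-j$. For $v\in M_j$ and $w\in M_{j+1}$ we have
\begin{equation}\label{tr}
\tau(x_{j+1}^r\,\iota v)=c_r^{(j)}v=vc_r^{(j)},\qquad \tau(x_{j+1}w)=\tau(wx_{j+1}).
\end{equation}
Put
$$
C_j(u)=\sum_{r\ge0}c^{(j)}_ru^{-r-1},\qquad F_j(u)=u-C_j(u),\qquad \theta(z)=1-z^{-2}.
$$
Kerov's formula for the cotransition measure (\cite{Ke}; see also \cite{KLM}) says that $F_0$ acts on $\pi_\mu$ by
\begin{equation}\label{kerov}
F^\mu(u)=u\prod_{\square\in\mu}\theta(u-{\rm ct}(\square))=\frac{\prod_i(u-\alpha_i)}{\prod_i(u-\beta_i)}.
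\end{equation}
Here ${\rm ct}$ is the column number minus the row number, and $\alpha_i$ and $\beta_i$ are the contents of the addable and the removable boxes of $\mu$. A Jucys-Murphy element acts by the content of the removed box. So by interpolation
\begin{equation}\label{slide}
F_j(u)=F_{j+1}(u)\,\theta(u-x_{j+1}).
\end{equation}

\subsection{Generators}

Let $Z_j$ be the polynomial ring in the variables $c_r^{(j)}$, $r\ge1$. The following lemma is proved in the appendix.

\begin{lemma}\label{span}
(i) The map $Z_j\otimes\cH_j\to B_j$ is an isomorphism.

(ii) For $j>k$, the space $\cP(k,j)$ is spanned by the operators $v\mapsto a\,\iota(\psi v)\,b$, where $a,b\in B_j$ and $\psi\in\cP(k,j-1)$.

(iii) The space $\cP(k,k)$ is spanned by operators of the same form (absent if $k=0$) and the operators $v\mapsto avb$ with $a,b\in B_k$.

These statements also hold over $\C[T]$.
\end{lemma}

Let $j=k+m$. By (i) and \eqref{slide},
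\begin{equation}\label{Bj}
B_j=\C[S_j]\,\C[x_{k+1},\dots,x_j]\,B_k=B_k\,\C[x_{k+1},\dots,x_j]\,\C[S_j].
\end{equation}
We embed $S_m$ and $\cH_m$ in $B_j$ using the indices $k+1,\dots,j$. This copy of $\cH_m$ commutes with $\iota^m(M_k)$. So the annihilator of $\iota^m(M_k)$ in $\cH_m$ is a two-sided ideal. Denote the quotient algebra by $\overline\cH_m$.

\begin{corollary}\label{gen}
Let a tower $M$ be generated by $V=M_k$, and let $j=k+m$.

(i) $M_j=\C[S_j]\,\cH_m\,\iota^m(V)\,\C[S_j]$. Hence $\dim M_j\le j^{2k}\dim V\dim\overline\cH_m$.

(ii) Suppose $f(x_{k+1})\iota V=0$ for a nonzero polynomial $f$ of degree $\ell$. Then, as an $S_m$-bimodule, $\overline\cH_m$ is a quotient of $(\C[x]/x^\ell)^{\otimes m}\rtimes S_m$.
\end{corollary}

\begin{proof}
(i) follows from Lemma \ref{span}(ii), formula \eqref{Bj}, and the bound $[S_j:S_m]\le j^k$. For (ii), filter $\cH_m$ by degree in the $x_i$. The associated graded ideal of the annihilator contains $x_{k+1}^\ell$ and all its $S_m$-conjugates. Since $S_m$-bimodules are semisimple, the claim follows.
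\end{proof}

\section{The growth of a module}

Let $\Hk(a,b)$ be the set of Young diagrams contained in the union of the first $a$ rows and the first $b$ columns. By \cite{BR}, the constituents of the $m$-th tensor power of the superspace $\C^{a|b}$ are exactly the $\pi_\lambda$ with $\lambda\in\Hk(a,b)$ and $|\lambda|=m$. We write ${\rm poly}(m)$ for a quantity bounded by a polynomial in $m$. For instance, $\dim S^mW={\rm poly}(m)$ for any finite dimensional superspace $W$.

Let $M\ne0$ be a finitely generated $A$-module. It is generated by $V=M_k$ for some $k>d$. If $M$ is not of finite $K$-type, then $\dim M_j=\infty$ for all large $j$. So assume that $M$ has finite $K$-type.

Let $D$ be the set of diagrams $\lambda$ whose central idempotent $e_\lambda\in\C[S_m]$, $m=|\lambda|$, is nonzero in $\overline\cH_m$. Since $\iota$ is injective, $D$ contains diagrams of every size. It is closed under passing to subdiagrams, because $e_\lambda$ lies in the ideal generated by $e_\mu$ when $\mu\subset\lambda$. Put
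$$
r=\sup\{a+b:\ \Hk(a,b)\subset D\}.
$$

\begin{proposition}\label{growth}
One has $r\ge1$ and $\lim_j(\dim M_j)^{1/j}=r^2$. If $r<\infty$, there is a constant $K$ such that each $\lambda\in D$ has at most $K$ boxes outside its first $a$ rows and first $b$ columns, for some $a,b$ with $a+b\le r$.
\end{proposition}

\begin{proof}
Let $\delta_m$ be the maximum of $\dim\pi_\lambda$ over $\lambda\in D$ of size $m$. If $e_\lambda\iota^mv\ne0$, then $\C[S_m]\iota^mv$ contains a copy of $\End\pi_\lambda$. Thus $\dim M_{k+m}\ge\delta_m^2$.

The length of $(\C^{a|b})^{\otimes m}$ is at most the dimension of its endomorphism algebra $S^m(\End\C^{a|b})$. So if $\Hk(a,b)\subset D$, then $\delta_m\ge(a+b)^m/{\rm poly}(m)$. This proves the lower bound, and settles the case $r=\infty$.

Let $r<\infty$. For each pair $(a,b)$ with $a+b=r+1$, choose a diagram in $\Hk(a,b)\setminus D$. Choose $N$ so that all these diagrams fit in the $N\times N$ square. Suppose $\lambda\in D$ has exactly $a$ rows and $b$ columns of length at least $N$. Then $\lambda$ contains every diagram in $\Hk(a,b)$ that fits in the square, so $a+b\le r$. The boxes of $\lambda$ outside these rows and columns lie in the square. So we may take $K=N^2$.

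As $D$ is infinite, it follows that $r\ge1$. Each $\pi_\lambda$ with $\lambda\in D$ occurs in the representation induced from some $\pi_\mu$ with $\mu\in\Hk(a,b)$, $a+b\le r$, and $|\lambda|-|\mu|\le K$. Hence $\delta_m\le m^Kr^m$.

It remains to bound $\dim\overline\cH_m$. Since $M_{k+1}$ is finite dimensional, Corollary \ref{gen}(ii) applies with some $\ell$. All constituents of the $S_m$-bimodule $\overline\cH_m$ have the form $\pi_\lambda\otimes\pi_\mu$ with $\lambda,\mu\in D$. The multiplicity of such a constituent is at most
$$
\dim\bigl(\pi_\lambda\otimes\pi_\mu\otimes(\C^\ell)^{\otimes m}\bigr)^{S_m}.
$$
We have $D\subset\Hk(N+r,N+r)$. So the sum of these multiplicities is at most $\dim S^m(W\otimes W\otimes\C^\ell)$, where $W=\C^{N+r|N+r}$. Thus $\dim\overline\cH_m\le{\rm poly}(m)\delta_m^2$, and Corollary \ref{gen}(i) gives the upper bound.
\end{proof}

A finite dimensional module embeds, as an object, in a finite sum of objects $\Delta_a$. Since $\dim\Hom(\Delta_j,\Delta_a)={\rm poly}(j)$, such a module has $\gamma\le1$. Note also that $\gamma$ does not increase on passing to subquotients or on tensoring with $\sg$.

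\section{Finite dimensional modules}

\subsection{Fixed vectors}

For $N>d$ put $Q_N=\Phi(\Delta_N\boxtimes\Delta_N)$, and
$$
\Fix_N(M)=\{v\in M_N:\ s_{N+1}v=v\text{ in }M_\infty\}.
$$
A vector $v\in M_N$ commutes with $S^{(N)}$, so its stabilizer for the left action of $S^{(N)}$ is a normal subgroup. Hence $v\in\Fix_N(M)$ if and only if $hv=v$ for all $h\in S^{(N)}$.

\begin{lemma}\label{fix}
One has $\Hom_A(Q_N,M)=\Fix_N(M)$, naturally in $M$.
\end{lemma}

\begin{proof}
The map $\rho:Y_N\to I_N\times I_N$, $(g,f)\mapsto(gf,f)$, induces a homomorphism $P_N\to Q_N$. The map $\rho$ has an $S$-equivariant section $\sigma$. Namely, given $(f',f)$, decompose the partial bijection $f(i)\mapsto f'(i)$ into cycles and chains, and close each chain into a cycle to obtain $g$. Therefore the homomorphism $\varphi_v:P_N\to M$ attached to $v\in M_N$ factors through $Q_N$ if and only if $\varphi_v=\varphi_v\sigma\rho$. The factorization is then unique and $A$-linear.

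A point $y=ay_Nb\in Y_N$ supported in $[j]$ defines a morphism $\Delta_j\to P_N$. These morphisms are jointly surjective, and $\varphi_v\circ y=avb$ in $M_\infty$. The fiber of $\rho$ through $y$ is $aS^{(N)}y_Nb$. So $\varphi_v=\varphi_v\sigma\rho$ if and only if $hv=v$ for all $h\in S^{(N)}$.
\end{proof}

\begin{lemma}\label{ff}
The functor $\Phi$ is fully faithful.
\end{lemma}

\begin{proof}
Every object of $\cC_t\boxtimes\cC_t$ is a quotient of a finite sum of objects $\Delta_N\boxtimes\Delta_N$ with $N>d$. By duality, it also embeds in such a sum. As $\Phi$ is exact, it suffices to compute $\Fix_N(M)$ and $\Fix_N(M\otimes\sg)$ for $M=\Phi(\Delta_a\boxtimes\Delta_b)$.

Here $M_j$ is the space of $S^{(j)}$-invariant functions on $I_a\times I_b$, and the left action of $S$ on $M_\infty$ is on the first variable. So $\Fix_N(M)$ consists of the functions invariant under $S^{(N)}\times S^{(N)}$. This is $\Hom(\Delta_N,\Delta_a)\otimes\Hom(\Delta_N,\Delta_b)$, as required.

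A function in $\Fix_N(M\otimes\sg)$ changes sign under every transposition in $S^{(N)}$ acting on the first variable. Every point of $I_a$ is fixed by such a transposition, so the function is zero.
\end{proof}

\begin{lemma}\label{exist}
Suppose $M\ne0$ and $\gamma(M)<4$. Then $\Fix_N(M)\ne0$ or $\Fix_N(M\otimes\sg)\ne0$ for some $N>d$.
\end{lemma}

\begin{proof}
We may assume that $M$ is generated by $M_k$, where $k>d$. Then $r=1$ in Proposition \ref{growth}. So each $\lambda\in D$ has at most $K$ boxes outside the first row, or at most $K$ boxes outside the first column.

Fix $0\ne v\in M_k$. Put $e_i^\pm=(1\pm s_{k+2i-1})/2$ and
$$
w_{a,b}=e_1^+\cdots e_a^+\,e_{a+1}^-\cdots e^-_{a+b}\,v.
$$
If $\lambda$ has at most $K$ boxes outside the first row, then $\pi_\lambda$ occurs in the permutation representation on $K$-tuples. It is therefore killed by a product of $K+1$ distinct $e_i^-$. In the other case, twisting by the sign shows that it is killed by a product of $K+1$ distinct $e_i^+$. Hence $w_{K+1,K+1}=0$, while $w_{0,0}\ne0$.

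So there are $a,b$ such that $w=w_{a,b}\ne0$, but $w_{a+1,b}=0$ or $w_{a,b+1}=0$. Since $v$ commutes with $S^{(k)}$, the vectors $e^\pm_{a+b+1}w$ are conjugate to $w_{a+1,b}$ and $w_{a,b+1}$. Thus for $N=k+2a+2b$ we have $w\in M_N$ and $s_{N+1}w=\mp w$.
\end{proof}

\subsection{The case $t\notin\Z_+$}

In this subsection $t\notin\Z_+$. Let $X_\lambda$ be the simple object of $\cC_t$ interpolating $\pi_{(n-|\lambda|,\lambda)}$. Consider the modules
$$
E(\lambda,\mu,\epsilon)=\Phi(X_\lambda\boxtimes X_\mu)\otimes\sg^{\otimes\epsilon},\qquad\epsilon=0,1.
$$
They are simple. Indeed, by Lemmas \ref{fix} and \ref{exist}, a nonzero submodule of one of them receives a nonzero map from a module on this list. By Lemma \ref{ff}, this map is onto the whole module.

\begin{lemma}\label{central}
If $(\lambda,\epsilon)\ne(\emptyset,0)$, then the center $Z_0$ of $A$ acts on $E(\lambda,\mu,\epsilon)$ and on $\one$ by different characters.
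\end{lemma}

\begin{proof}
The eigenvalue of a central element on $X_\lambda$ is obtained by substituting $t$ for $n$ in its eigenvalue on $\pi_{(n-|\lambda|,\lambda)}$ (\cite{CO1}; \cite{E}, Subsections 2.5 and 2.6). So by \eqref{kerov}, $F_0$ acts on $X_\lambda$ by
$$
G_\lambda(u)=\frac{u-t+|\lambda|}{u-t+|\lambda|+1}\,F^\lambda(u+1).
$$
On $E(\lambda,\mu,\epsilon)$ it acts by $G_\lambda(u)$ if $\epsilon=0$, and by $-G_\lambda(-u)$ if $\epsilon=1$.

The zeros of $F^\lambda$ are integers $\ge-|\lambda|$. As $t\notin\Z_+$, the function $G_\lambda$ has a pole at $t-|\lambda|-1$. The only pole of $G_\emptyset$ is $t-1$. So $G_\lambda=G_\emptyset$ forces $\lambda=\emptyset$.

If $-G_\lambda(-u)=G_\emptyset(u)$, then $2t=|\lambda|+2$. Hence $|\lambda|$ is odd and $t\notin\Z$. But then $G_\lambda$ has a second, integer pole, coming from a removable box of $\lambda$. This is a contradiction.
\end{proof}

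\begin{proposition}\label{ss}
For $t\notin\Z_+$, every $A$-module $M$ with $\gamma(M)<4$ is semisimple.
\end{proposition}

\begin{proof}
Let $M'\subset M$ be the sum of all submodules isomorphic to modules $E(\lambda,\mu,\epsilon)$. If $M'\ne M$, then $M/M'$ contains such a module $E$, by Lemmas \ref{fix} and \ref{exist}. To get a contradiction, it suffices to show that
$$
\Ext^1_A(E,M')=\Ext^1_A(\one,E^*\otimes M')=0.
$$
The module $U=E^*\otimes M'$ is again a direct sum of modules $E(\lambda,\mu,\epsilon)$.

Consider an extension $0\to U\to\widetilde U\to\one\to0$. Lift $1$ to $v\in\widetilde U_0$, and put $w=(s_1-1)v\in U_2$. By Lemma \ref{fix} with $Q_0=\one$, the extension splits if $w=0$. Since $w$ lies in a finite subsum of $U$, the class of the extension comes from this subsum. So we may assume that $U=E(\lambda,\mu,\epsilon)$.

If $(\lambda,\epsilon)\ne(\emptyset,0)$, the extension splits by Lemma \ref{central}. Otherwise the left action of $S$ on $U_\infty$ is trivial. Then $w=s_1w=-w$, so $w=0$.
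\end{proof}

\subsection{The general case}

Now let $t$ be arbitrary. For a tower $M$ with parameter $t$, the spaces
$$
M\{N\}_j=M_{N+j}
$$
form a tower $M\{N\}$ with parameter $t-N$. This interpolates restriction of bimodules from $S_n$ to $S_n\cap S^{(N)}$. On orbits it is given by shifting all indices by $N$, and it respects composition by interpolation.

If $N>d$, then $t-N\notin\Z_+$. So $M\mapsto M\{N\}$ is an exact functor from $\C[S_t]$-modules to $\C[S_{t-N}]$-modules. It preserves $\gamma$, and
$$
\Fix_N(M)=\Fix_0(M\{N\}).
$$

\begin{proposition}\label{quot}
Every $A$-module $M$ with $\gamma(M)<4$ is a quotient of a direct sum of modules $Q_N$ and $Q_N\otimes\sg$.
\end{proposition}

\begin{proof}
Let $M'\subset M$ be the sum of the images of all homomorphisms from these modules, and suppose that $M''=M/M'\ne0$. After twisting by $\sg$ if necessary, Lemma \ref{exist} gives $0\ne w\in\Fix_N(M'')$ with $N>d$. By Proposition \ref{ss} for the parameter $t-N$, the surjection $M\{N\}\to M''\{N\}$ splits. So $w$ lifts to $\Fix_N(M)$. But $\Fix_N(M)\subset M'_N$ by Lemma \ref{fix}, whence $w=0$. This is a contradiction.
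\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $M$ be finitely generated with $\gamma(M)<4$; for example, let $M$ be finite dimensional. By Proposition \ref{quot}, $M$ is a quotient of a module in the image of $\Phi$. In particular, $M$ is finite dimensional. The kernel of this quotient map is finite dimensional, so the same applies to it. Thus $M$ is the cokernel of a map between modules in the image of $\Phi$. Since $\Phi$ is exact and fully faithful, $M$ is in the image.
\end{proof}

Together with Proposition \ref{growth}, this argument proves Theorem \ref{B} except for its last sentence.

\begin{remark}
For $t\in\Z_+$ the abelian envelope cannot be replaced by the Karoubian category $\Rep(S_t)$. Take $X\in\cC_t$ outside $\Rep(S_t)$. The underlying object of $\Phi(X\boxtimes\Delta_{t+1})$ is projective, so it lies in $\Rep(S_t)$. But $X\boxtimes\Delta_{t+1}$ is not a summand of a sum of external products of objects of $\Rep(S_t)$, as one sees by applying $\Hom(\Delta_{t+1},-)$ to the second factor.
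\end{remark}

\section{Simple modules}

\subsection{Simple towers}

We use the following standard facts (\cite{Kl}, Chapters 3--6), over any algebraically closed field of characteristic zero. The center of $\cH_k$ consists of the symmetric polynomials in the $x_i$, and $\cH_k$ is a finite free module over it. If $L_1$ and $L_2$ are simple modules over $\cH_k$ and $\cH_m$, then the induced $\cH_{k+m}$-module is simple, provided that no eigenvalue of an $x_i$ on $L_1$ differs by $0$ or $\pm1$ from an eigenvalue of an $x_{i'}$ on $L_2$. In particular, the principal series module $U(a)=\cH_k\otimes_{\C[x_1,\dots,x_k]}\C_a$ is simple if $a_i-a_{i'}\ne0,\pm1$ for $i\ne i'$.

Let $J_k\subset\cP(k,k)$ be the ideal spanned by the operators factoring through objects $l<k$. Let $\Lambda_k=Z_k\otimes\cH_k\otimes\cH_k^{\rm op}$.

\begin{proposition}\label{cartan}
Left and right multiplications induce an isomorphism $\Lambda_k\to\cP(k,k)/J_k$.
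\end{proposition}

\begin{proof}
It suffices to show over $\C[T]$ that $\Lambda_k[T]\oplus J_k\to\cP(k,k)$ is an isomorphism, since this decomposition can then be specialized. Surjectivity is Lemma \ref{span}(iii). So let $h\in\Lambda_k[T]$ map into $J_k$. Write $h$ as a sum, over $w,w'\in S_k$, of operators $v\mapsto w\,f_{w,w'}(v)\,w'$. Here $f_{w,w'}$ is a polynomial in $T$, $c_1^{(k)},\dots,c_N^{(k)}$, and the left and right multiplications by the $x_i$.

Take a diagram $\kappa$ with $2k$ distinct addable boxes, of contents $a_1,\dots,a_k$, $b_1,\dots,b_k$. Let $\mu$ be obtained from $\kappa$ by adding the first $k$ of them, and $\nu$ by adding the last $k$. Put $n=|\kappa|+k$. The tower of the $S_n$-bimodule $\Hom(\pi_\nu,\pi_\mu)$ vanishes in degrees $l<k$, so $h$ acts by zero on its $k$-th component.

By the branching rule, this component is $U(a)\otimes U(b)^*$, with $F_k$ acting by $F^\kappa$. Indeed, each of the two multiplicity spaces of $\pi_\kappa$ has dimension $k!$ and receives a nonzero map from the corresponding simple principal series. The component thus contains a vector $\xi$ of left weight $a$ and right weight $b$ whose translates $w\xi w'$ are linearly independent. Applying $h$ to $\xi$, we get
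$$
f_{w,w'}(c_0+k,c_1,\dots,c_N,a,b)=0,\quad\text{where } F^\kappa=u-\sum_r c_ru^{-r-1}.
$$

It remains to see that the points $(c_0,\dots,c_N,a,b)$ obtained in this way are Zariski dense. Diagrams with $q$ removable boxes correspond, via \eqref{kerov}, to the integer sequences $\alpha_0<\beta_1<\alpha_1<\dots<\beta_q<\alpha_q$ with $\sum\alpha_i=\sum\beta_i$. These sequences are Zariski dense in the hyperplane defined by the last equation. For $q\ge\max(2k,N+2)$, the map from this hyperplane to the coordinates $(c_0,\dots,c_N,\alpha_1,\dots,\alpha_{2k})$ is surjective. Indeed, given all $\alpha_i$ and a series $F=u-\sum c_ru^{-r-1}$, take $\prod(u-\beta_i)$ to be the polynomial part of $\prod(u-\alpha_i)/F$. Then the right side of \eqref{kerov} is $F+O(u^{-q})$. Hence $h=0$.
\end{proof}

The {\it level} of a nonzero tower $M$ is the least $k$ with $M_k\ne0$. If $M$ is simple of level $k$, then $M_k$ is a simple module over $\cP(k,k)/J_k$.

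Conversely, let $V$ be such a module. The tower $\cP(k,-)\otimes_{\cP(k,k)}V$ is generated by its $k$-th component, which is $V$. Its unique maximal subtower is the largest one vanishing in degree $k$. This subtower contains all components of degree $l<k$, because $J_kV=0$. So there is a unique simple tower with $M_k\cong V$, and it has level $k$.

The algebra $\Lambda_k$ has countable dimension and is finite over its center. So its simple modules are finite dimensional, and have the form $L\otimes L'$ with $F_k$ acting by a scalar series $F$. Thus {\it simple towers are in bijection with labels}.

\begin{proof}[Proof of Theorem \ref{C}(i)]
For $t\notin\Z_+$ there is nothing left to prove. Let $t\in\Z_+$. Restriction to the objects $j>t$ gives a bijection between simple towers with nonzero restriction and simple $A$-modules. So we must show that a tower with $M_j=0$ for all $j>t$ comes from a bimodule over the finite group $S_t$.

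Let $O\in\cP(k,j)$ be an orbit. Choose $y\in O$ whose support together with $[j]$ forms an interval $[m]$. Then $y\in\cP(k,m)$, and $\tau^{m-j}\circ y$ is a nonzero multiple of $O$. If $m>t$, it follows that $O$ acts by zero on $M$, and also $O(t)$ is empty. The orbits with $m\le t$ give a basis of the space of bimodule maps $\C Y_j(t)\to\C Y_k(t)$.

So $M$ is a module over the full subcategory of $S_t$-bimodules on the objects $\C Y_j(t)$, $j\le t$. The category of bimodules is semisimple, and $\C Y_t(t)$ is the regular representation of $S_t\times S_t$. This implies the claim.
\end{proof}

The discarded labels are those of $\Hom(\pi_\nu,\pi_\mu)$ with $|\mu|=|\nu|=t$. They have $k=t-|\mu\cap\nu|$ and $F=F^{\mu\cap\nu}$. The modules $L$ and $L'$ are given by the skew shapes $\mu/(\mu\cap\nu)$ and $\nu/(\mu\cap\nu)$.

\subsection{Rational series}

In this subsection and the next, $M$ is the simple tower with label $(k,F,L,L')$. We put $V=M_k=L\otimes L'$ and $C(u)=u-F(u)=\sum c_ru^{-r-1}$.

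\begin{proposition}\label{rat}
If $F$ is rational, then all $M_j$ are finite dimensional.
\end{proposition}

\begin{proof}
Put $x=x_{k+1}$. By Corollary \ref{gen}, it suffices to find a polynomial $f\ne0$ with $f(x)\iota V=0$.

Transposing Lemma \ref{span}(ii), we see that $\cP(k+1,k)$ is spanned by the operators $w\mapsto\psi\tau(awb)$, with $a,b\in B_{k+1}$ and $\psi\in\cP(k,k)$. Since $M$ is simple, a vector $w\in M_{k+1}$ is therefore zero as soon as $\tau(awb)=0$ for all $a,b$.

Put $s=s_k$ and $y=x_k$. We have $S_{k+1}=S_k\cup S_ksS_k$, and $x$ commutes with $S_k$. So by \eqref{Bj} and \eqref{tr}, it suffices to arrange that
\begin{equation}\label{want}
\tau\bigl(x^es^\epsilon f(x)\,\iota(v)\,s^\delta\bigr)=0\qquad(e\ge0,\ \ \epsilon,\delta\in\{0,1\},\ \ v\in V).
\end{equation}
For $k=0$ only $\epsilon=\delta=0$ occurs, and we put $q=1$ below. Consider the series
$$
R_{\epsilon\delta}(u)=\tau\bigl(x^es^\epsilon(u-x)^{-1}\iota(v)\,s^\delta\bigr)\in V[[u^{-1}]].
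$$
Let $p\ne0$ be a polynomial such that $pC$ is a polynomial. Let $q\ne0$ be a polynomial such that $q(y)$ kills $V$ on both sides. By \eqref{tr}, $R_{00}$ differs from $u^eC(u)v$ by a polynomial, so $pR_{00}$ is a polynomial. The relations of $\cH_{k+1}$ give
\begin{align*}
(u-x)^{-1}s&=\bigl(s-(u-x)^{-1}\bigr)(u-y)^{-1},\\
s(u-x)^{-1}&=(u-y)^{-1}\bigl(s-(u-x)^{-1}\bigr).
\end{align*}
Since $x$ commutes with $\iota(v)$ and with $y$, we obtain
\begin{align*}
R_{01}&=\bigl(\tau(x^e\iota(v)s)-R_{00}\bigr)(u-y)^{-1},\\
R_{1\delta}&=(u-y)^{-1}\bigl(\tau(x^es\,\iota(v)s^\delta)-R_{0\delta}\bigr).
\end{align*}
Thus for $f=pq^2$ all the series $fR_{\epsilon\delta}$ are polynomials, whatever $e$ and $v$ are. The coefficient of $u^{-1}$ in $fR_{\epsilon\delta}$ is the left side of \eqref{want}, so it vanishes.
\end{proof}

\subsection{Irrational series}

For $j=k+m$, consider the induced $\cH_j$-bimodule
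$$
W_j=\cH_j\otimes_{\cH_k\otimes\cH_m}(V\otimes\cH_m)\otimes_{\cH_k\otimes\cH_m}\cH_j.
$$
By Corollary \ref{gen}(i), the assignment $v\otimes h\mapsto h\,\iota^mv$ defines a surjection $W_j\to M_j$.

\begin{proposition}\label{irr}
If $F$ is not rational, then $W_j\to M_j$ is an isomorphism. In particular, $\dim M_j=\infty$ for all $j>k$.
\end{proposition}

\begin{proof}
Suppose that the kernel $R$ is nonzero. Let $\Sigma$ be the center of $\cH_m$. It acts on the middle factor of $W_j$, making $W_j$ a finite free $\Sigma$-module. The left action of $\sum_{i\le j}x_i^e$ differs from this action of $\sum_{k<i\le j}x_i^e$ by a scalar, since $L$ is simple. Hence $R$ is a $\Sigma$-submodule.

Let $\mathbb K$ be an algebraic closure of the fraction field of $\Sigma$. The generic principal series $U$ over $\mathbb K$ is simple, so by comparing dimensions $\mathbb K\otimes_\Sigma\cH_m=\End U$. Thus $\mathbb K\otimes_\Sigma W_j$ is the tensor product of the left module induced from $L\otimes U$ and the right module induced from $L'\otimes U^*$. Both are simple, because the eigenvalues of the $x_i$ on $U$ are transcendental over $\C$. So $W_j/R$ is a torsion $\Sigma$-module. Hence there is $0\ne f\in\Sigma$ such that
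\begin{equation}\label{kill}
fg\,\iota^mv=0\quad\text{for all }g\in\C[x_{k+1},\dots,x_j],\ v\in V.
\end{equation}

Define a functional $\omega$ on $\C[z]$ by $\omega(z^r)=c_r$. Put
$$
\Pi_0=\prod_{k<a<b\le j}(x_a-x_b)^2,\qquad \Pi_1=\prod_{k<a<b\le j}\bigl((x_a-x_b)^2-1\bigr).
$$
We claim that for every polynomial $g$,
\begin{equation}\label{prod}
\tau^m(g\,\Pi_1\,\iota^mv)=\omega^{\otimes m}(g\,\Pi_0)\,v.
\end{equation}
Indeed, let $h$ be a polynomial with coefficients in $\C[x_{k+1},\dots,x_{j-1}]$. By \eqref{tr}, the map $\tau$ replaces $h(x_j)$ by the coefficient of $u^{-1}$ in $-h(u)F_{j-1}(u)$. By \eqref{slide},
$$
F_{j-1}(u)=F_k(u)\prod_{k<a<j}\frac{(u-x_a)^2}{(u-x_a)^2-1}.
$$
So if $h$ is divisible by $\prod_a((u-x_a)^2-1)$, then $\tau$ replaces this factor by $\prod_a(u-x_a)^2$ and applies $\omega$ in the last variable. Now \eqref{prod} follows by induction on $m$.

By \eqref{kill} and \eqref{prod}, $\omega^{\otimes m}(gf\Pi_0)=0$ for all $g$. But $C$ is not rational, which means precisely that the form $\omega(g_1g_2)$ on $\C[z]$ is nondegenerate. Its $m$-th tensor power is then nondegenerate too. So $f\Pi_0=0$, a contradiction.
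\end{proof}

A simple tower and the corresponding $A$-module have the same components in degrees $j>d$. So Propositions \ref{rat} and \ref{irr} prove Theorem \ref{C}(ii).

\subsection{Central quotients}

Let $\chi$ be a character of $Z_0$, and $A_\chi=A/A\ker\chi$. Submodules of $A_\chi$ are the same as two-sided ideals. This is because $ab=b(b^{-1}ab)$, and conjugation is the canonical action, which preserves subobjects.

\begin{corollary}\label{simple}
For every $t\in\C$, the algebra $A_\chi$ is simple if and only if the series $\chi(F_0)$ is not rational.
\end{corollary}

\begin{proof}
By \eqref{slide}, $c_r^{(0)}-c_r^{(j)}$ is a polynomial in the $c_l^{(j)}$, $l<r$, and symmetric functions of $x_1,\dots,x_j$. So Lemma \ref{span}(i) gives $B_j=Z_0\otimes\cH_j$, and $(A_\chi)_j=\cH_j$ for $j>d$.

If $\chi(F_0)$ is not rational, then by Proposition \ref{irr} the map from $A_\chi$ onto the simple module of level $0$ with $F=\chi(F_0)$ is an isomorphism. If $\chi(F_0)$ is rational, then by \eqref{slide} any simple module with central character $\chi$ has rational $F$, and hence finite $K$-type. Since $A_\chi$ does not have finite $K$-type, it is not simple.
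\end{proof}

\subsection{Modules of prescribed growth}

Let us prove the last sentence of Theorem \ref{B}. The value $1$ is attained by $\one$, and the value $\infty$ by any simple module with irrational $F$.

Let $r\ge2$. For $\mu\in\C^r$, let $M(\mu)$ be the simple tower of level $0$ with parameter $\sum\mu_i$ and
$$
F(u)=(u+r)\prod_{i=1}^r\frac{u-\mu_i+i-1}{u-\mu_i+i}.
$$
When $\mu$ is a partition, this series is $F^\mu$.

The dimension of $M(\mu)_j$ is the rank of the pairing
$$
\cP(j,0)\times\cP(0,j)\to\cP(0,0)=Z_0\to\C,
$$
whose matrix entries are polynomials in $\mu$. If $\mu$ is a partition of $n\ge j$, this pairing factors through $\End_{S_{n-j}}(\pi_\mu)$. That space has dimension at most $r^{2j}$ by the branching rule. Partitions are Zariski dense in $\C^r$, so $\dim M(\mu)_j\le r^{2j}$ for all $\mu$.

Now let $\lambda=(l^r)$, $m=rl$, and $0\ne v\in M(\mu)_0$. Then
$$
\tau^m(e_\lambda\,\iota^mv)=\dim\pi_\lambda\cdot\prod_{i=1}^r\prod_{p=0}^{l-1}(\mu_i+r-i-p)\cdot v.
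$$
Indeed, for a partition $\mu$ of $n$ with $\mu_r\ge l$, taking traces on $\pi_\mu$ shows that the scalar is
$$
\frac{n!}{(n-m)!}\cdot\frac{\dim\pi_\lambda\,\dim\pi_{\mu-\lambda}}{\dim\pi_\mu}.
$$
The hooklength formula gives the stated product, and both sides are polynomial in $\mu$.

Choose $\mu$ with $\sum\mu_i=t$ and all $\mu_i\notin\Z$. Then $e_\lambda\iota^mv\ne0$ for every $l$. So $M(\mu)$ defines a simple $A$-module, and
$$
\dim M(\mu)_m\ge(\dim\pi_{(l^r)})^2\ge r^{2m}/{\rm poly}(m).
$$
Since $\gamma$ is a limit, this module has $\gamma=r^2$. Theorem \ref{B} is proved.

\begin{remark}
We have not computed the multiplicities of the simple objects of $\cC_t$ in a general simple module of finite $K$-type. Nor have we expressed $\gamma$ in terms of a general label.
\end{remark}

\section{Appendix: Proof of Lemma \ref{span}}

Encode $y=(g,f)\in Y_k$ by a permutation $\tilde y$ of $\{1,2,\dots\}\sqcup\{1',\dots,k'\}$. It sends $f(i)\mapsto i'\mapsto gf(i)$, and agrees with $g$ elsewhere. This identifies $Y_k$ with the set of finitary permutations sending no primed point to a primed point. The two actions of $S$ become left and right multiplication, and the support of $y$ is the set of unprimed points moved by $\tilde y$.

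Fix $j\ge k$. Call the points of $[j]$ and the primed points {\it marked}, and the other points {\it free}. Cut the cycles of $\tilde y$ at the marked points. We get $j+k$ {\it arcs}, each going from a marked point to a marked point through some number of free points, called its length. We also get {\it loops}, the nontrivial cycles consisting of free points. The $S^{(j)}$-orbit $O$ of $y$ is determined by the endpoints and lengths of the arcs and the lengths of the loops. Let $\deg O$ be the number of free points moved by $\tilde y$.

Multiplying permutations, we find the following rules in $\cP(k,j)$.
\begin{enumerate}
\item Left multiplication by $S_j$ permutes the unprimed ends of the arcs. Right multiplication permutes their unprimed beginnings. The degree is unchanged.
\item Modulo orbits of degree $\le\deg O$, the product $x_iO$ is the orbit obtained from $O$ by lengthening by one the arc ending at $i$. The same holds for $Ox_i$ and the arc beginning at $i$.
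\item Modulo orbits of degree $\le\deg O+r$, the product $c_r^{(j)}O$, $r\ge1$, is a positive integer multiple of the orbit obtained from $O$ by adding a loop of length $r+1$. The multiple does not depend on $T$.
\end{enumerate}
Indeed, in (2) and (3) the terms of top degree are exactly those in which the summation indices defining $x_i$ or $c_r^{(j)}$ are distinct free points fixed by $\tilde y$.

For $k=0$, these rules show that the products of a monomial in the $x_i$, an element of $S_j$, and a monomial in the $c_r^{(j)}$ are related to the orbit basis of $\cP(0,j)=B_j$ by a triangular matrix with nonzero constant diagonal. This proves (i).

For (ii) and (iii), let $R\subset\cP(k,j)$ be the span of the listed operators. It is a $B_j$-subbimodule. We show by induction on the degree that every orbit $O$ lies in $R$. By rules (2) and (3), we may assume that $O$ has no loops, and that every arc with an unprimed endpoint has length zero.

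Suppose some arc has both endpoints unprimed. By rule (1), we may assume that it goes from $j$ to $j$, i.e., that the elements of $O$ fix $j$. Let $O'\in\cP(k,j-1)$ be the $S^{(j-1)}$-orbit containing $O$. Its elements that fix $j$ form $O$, and those that move $j$ form $S^{(j)}$-orbits of degree $\deg O-1$. So $\iota\circ O'$ equals $O$ plus orbits of smaller degree, and $O\in R$.

Otherwise, all $j$ arcs beginning in $[j]$ end at primed points. This forces $j=k$, and the arcs beginning at primed points end in $[k]$. Thus all arcs have length zero, and $O=\{ay_kb\}$ with $a,b\in S_k$. This is the operator $v\mapsto avb$, which lies in $R$. We have divided only by positive integers, so the argument is valid over $\C[T]$. \qed

\end{document}
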